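\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmnostar}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rmknostar}{Remark}
\newtheorem*{conven}{Conventions and notations}

\begin{document}

\title{On maps from general curves to toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

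\begin{abstract}
We prove a Brill--Noether existence theorem for smooth projective toric varieties of any dimension. To each subspace spanned by rays of the fan we attach a Brill--Noether number. These numbers are nonnegative whenever a curve of genus $g$ has a nondegenerate unobstructed map of class $\beta$. We prove the converse for a general curve and sufficiently positive $\beta$, apart from an explicit borderline case in which the bound on $g$ is attained up to a constant. That case never occurs on a surface. As an application, we compute the number of moduli of the curves of each geometric genus $g\geq 2$ in a sufficiently ample linear system on any smooth toric surface.
\end{abstract}

\maketitle

Let $X$ be a smooth projective toric variety of dimension $n$ over $\C$, with character lattice $M$ and dual lattice $N$. Let $v_1,\dots,v_r\in N$ be the primitive generators of the rays of its fan, which we simply call the \emph{rays}, and let $D_1,\dots,D_r$ be the corresponding divisors. A curve class $\beta$ on $X$ is given by integers $d_i=\beta\cdot D_i$ with $\sum d_iv_i=0$. We say that a map $f:C\to X$ from a smooth curve is \emph{nondegenerate} if its image lies in no member of $|{-K_X}|$, and \emph{unobstructed} if
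\[ H^1(C,f^*T_X)=0. \]
An unobstructed map moves in a smooth family of the expected dimension, and it extends to every small deformation of $C$.

For $X=\PP^n$, the theorems of Kempf and Kleiman--Laksov \cite{KL}, Griffiths--Harris \cite{GH} and Gieseker \cite{Gieseker} show that a general curve of genus $g$ has an unobstructed map of degree $d$ whose image spans $\PP^n$ if and only if $g-(n+1)(g-d+n)\geq0$. Cela and Lian \cite{CLsurf} asked whether Brill--Noether theory extends to toric varieties, and they showed that on a toric surface the space of suitably nondegenerate maps has the expected dimension whenever it is nonempty. Nonemptiness has been decided for few targets. For the blow-up of $\PP^n$ along one linear subspace, Farkas \cite{Farkas} gave necessary conditions and proved them sufficient in a range, and Cela--Lian \cite{CLsec} recently proved them sufficient in all cases. Lian \cite[Question 1.1.1]{Lian} poses the existence problem for an arbitrary target, and solves it for unobstructed maps to smooth quadrics.

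This article is concerned with the toric case: \emph{for which $g$ and $\beta$ does a general curve of genus $g$ have a nondegenerate unobstructed map to $X$ of class $\beta$?}

The answer involves several Brill--Noether numbers. A \emph{flat} is a linear subspace $W\subset N_\R$ spanned by rays; we include $0$ and $N_\R$. Group the rays outside $W$ according to the line $\ell$ that they span in $N_\R/W$, and let $D_\ell$ be the sum of the divisors $D_i$ in the group of $\ell$. We put
\[ c_W=\sum_\ell \dim|D_\ell|,\qquad
\rho_W=\rho_W(\beta,g)=\sum_{v_i\notin W}d_i-g\codim W-c_W. \]
The \emph{layers} of a chain of flats $W_0\subsetneq W_1\subsetneq\dots\subsetneq W_e=N_\R$ are the sets of rays in $W_j\setminus W_{j-1}$, for $1\leq j\leq e$. We call the chain \emph{resonant} if some nonzero $m\in M$ vanishes on $W_0$, takes a constant value $\alpha_j$ on the $j$th layer for each $j$, and satisfies $\sum_j\alpha_j\dim(W_j/W_{j-1})=0$.

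In Sections~\ref{secnumbers}--\ref{secwalk} we prove the following.

\begin{thmnostar}
There is a constant $\kappa$, depending only on $X$, such that the following holds for all $g\geq2$ and all $\beta$.
\begin{enumerate}
\item[(i)] If some curve of genus $g$ has a nondegenerate unobstructed map to $X$ of class $\beta$, then $\rho_W\geq0$ for every flat $W$.
\item[(ii)] Suppose that $d_i\geq\kappa$ for all $i$, that $\rho_W\geq0$ for every flat $W$, and that each resonant chain, if there are any, has a member with $\rho_W\geq\kappa$. Then a general curve of genus $g$ has such a map.
\end{enumerate}
\end{thmnostar}

There are no resonant chains if $X$ is a surface, or if its set of rays is centrally symmetric, as it is for Losev--Manin spaces and all toric varieties of Weyl chambers. For these $X$ the theorem answers the question for all sufficiently positive classes. For arbitrary $X$ it does so whenever at most one proper flat has $\rho_W<\kappa$. In particular, for large multiples of a class with all $d_i>0$ for which $T_X$ is slope stable, the only condition is
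\[ -K_X\cdot\beta\geq n(g-1)+\dim\Aut(X). \]

\begin{rmknostar}
In the resonant case left open by (ii), we determine the largest possible genus only up to an error bounded in terms of $X$; see Corollary~\ref{corexact} and Remark~\ref{conifold}. We do not make $\kappa$ explicit, and for $n\geq3$ we say nothing about obstructed maps.
\end{rmknostar}

In Section~\ref{secsurfaces} we let $X$ be a surface and allow the $\rho_W$ to be negative. For a line bundle $L$ on $X$, let $\calM_{g,L}\subset\calM_g$ be the locus of normalizations of integral curves of geometric genus $g$ in $|L|$.

\begin{thmnostar}
Let $X$ be a smooth projective toric surface. If all $L\cdot D_i$ are sufficiently large, then for every $g$ with $2\leq g\leq p_a(L)$ we have
\[ \dim\calM_{g,L}=3g-3+\min_W\rho_W(L,g). \]
\end{thmnostar}

\noindent For $X=\PP^2$ this is due to Sernesi \cite{Sernesi}, and for smooth curves, where $g=p_a(L)$, it is due to Koelman \cite{Koelman}. For curves with two pencils, see Arbarello--Cornalba \cite{AC}.

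Our proof is by degeneration. Chains of elliptic curves, going back to Welters \cite{Welters}, and their tropical counterparts \cite{CDPR} encode linear series by lattice paths that stay in a Weyl chamber. We use a \emph{cycle} of curves instead, which is encoded by a closed lattice walk around the origin. Such a walk has to cross every wall, and the numbers $c_W$ account for the cost of the crossings. The steps of the walk are supplied by the matroid theorems of Rado and Edmonds.

\begin{conven}
Curves are projective and connected. The character attached to $m\in M$ is written $x^m$. The lattice points
\[ \Pi=\{m\in M:\langle m,v_i\rangle\geq-1\text{ for all }i\} \]
index a basis of $H^0(X,-K_X)$. Thus $f$ is nondegenerate if and only if its image meets the torus and the functions $f^*x^m$, $m\in\Pi$, are linearly independent. By a \emph{basis} we mean a set of $n$ linearly independent rays; it need not generate $N$. A set \emph{positively spans} $N_\R$ if every vector is a nonnegative combination of its elements. We fix a Euclidean norm on $N_\R$.
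\end{conven}

\section{Brill--Noether numbers}\label{secnumbers}

In this section we show that the inequalities $\rho_W\geq0$ are necessary, and we give some examples. Our reference for toric varieties is Cox--Little--Schenck \cite{CLS}.

\begin{lem}\label{euler}
Let $f:C\to X$ be a map from a smooth curve whose image meets the torus. Then $H^1(C,f^*T_X)$ is dual to
\[ \{\varphi\in M\otimes H^0(\omega_C):\ \langle\varphi,v_i\rangle\in H^0(\omega_C(-f^*D_i))\text{ for all }i\}. \]
\end{lem}

\begin{proof}
Pull back the Euler sequence \cite[Theorem 8.1.6]{CLS}
\[ 0\to\Omega^1_X\to\bigoplus_i\calO_X(-D_i)\to\Pic(X)\otimes\calO_X\to0, \]
tensor with $\omega_C$, and take sections. The kernel of $\Z^r\to\Pic(X)$ is $M$, so the displayed space is $H^0(\omega_C\otimes f^*\Omega^1_X)$. Now apply Serre duality.
\end{proof}

\begin{prop}\label{necessary}
If $f:C\to X$ is nondegenerate of class $\beta$ and $C$ has genus $g$, then $h^1(C,f^*T_X)\geq-\rho_W(\beta,g)$ for every flat $W$.
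\end{prop}

\begin{proof}
For each line $\ell$ in the definition of $c_W$, choose a ray $v_\ell$ in its group. Consider the map
\[ (M\cap W^\perp)\otimes H^0(\omega_C)\to\bigoplus_\ell H^0(\omega_C)/H^0(\omega_C(-f^*D_\ell)),\qquad \varphi\mapsto(\langle\varphi,v_\ell\rangle)_\ell. \]
The form $\langle\varphi,v_i\rangle$ is zero if $v_i\in W$, and is a scalar multiple of $\langle\varphi,v_\ell\rangle$ if $v_i$ is in the group of $\ell$. So the kernel lies in the space of Lemma~\ref{euler}. The source has dimension $g\codim W$. By Riemann--Roch, the summand indexed by $\ell$ has dimension $\beta\cdot D_\ell+1-h^0(C,f^*D_\ell)$. Since $D_\ell\leq\sum D_i$ and $f$ is nondegenerate, we have $h^0(C,f^*D_\ell)\geq h^0(X,D_\ell)$. Hence the target has dimension at most $\sum_{v_i\notin W}d_i-c_W$.
\end{proof}

\begin{exm}\label{roots}
We have $\rho_{N_\R}=0$. For $W=0$, the number $c_0$ counts the $m\in M$ that take the value $-1$ on one ray and are nonnegative on all others. These are the roots of Demazure \cite{Demazure}, so $n+c_0=h^0(T_X)=\dim\Aut(X)$ and
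\[ \rho_0=-K_X\cdot\beta+n(1-g)-\dim\Aut(X)=\chi(f^*T_X)-h^0(T_X). \]
For $\PP^n$ this is the classical Brill--Noether number. For the blow-up of $\PP^n$ along a linear subspace, let $W$ be the flat corresponding to the fibers of the projection from that subspace. Then $\rho_0\geq0$ and $\rho_W\geq0$ are conditions (2) and (3) of \cite[Theorem 1.0.4]{CLsec}.
\end{exm}

\begin{exm}
Let $X$ be the del Pezzo surface of degree $6$, with conic classes $F_1,F_2,F_3$. Then $\rho_0=-K_X\cdot\beta-2g$, and the three one-dimensional flats give the numbers $2F_j\cdot\beta-g-2$.
\end{exm}

\begin{lem}\label{nores}
A resonant chain contains at least two proper flats. There is no resonant chain if the set of rays is centrally symmetric, or if $n=2$.
\end{lem}

\begin{proof}
If $e\leq1$, or if every layer is stable under $v\mapsto-v$, then all $\alpha_j$ vanish and $m=0$.

For $n=2$, a resonant chain therefore has the form $0\subsetneq W_1\subsetneq N_\R$, with $\alpha_2=-\alpha_1\neq0$. So $W_1$ contains a single ray $v$. Since $v$ and an adjacent ray generate $N$, the form $m/\alpha_2$ is integral. In suitable coordinates we then have $v=(0,-1)$, and every other ray is $(a,1)$ with $a\neq0$. Both signs of $a$ occur because the fan is complete. The rays with the largest negative and the smallest positive $a$ are adjacent, and their determinant is at least $2$ in absolute value. This contradicts smoothness.
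\end{proof}

\section{Cycles of elliptic curves}\label{seccycles}

We now reduce the construction of unobstructed maps to the construction of a walk in $N$.

A \emph{step} is a multiset $S$ of rays of one of three kinds: a single ray, a basis $B$, or a \emph{doubled basis} $B+v$ with $v\in B$. We give a single ray genus $0$, and the other steps genus $1$. (If $n=1$, a single ray and a basis are told apart by their genus.) The \emph{type} $[S]\in\Z^r\times\Z$ records the multiplicities of the rays in $S$ and the genus. For $y=(d,g)\in\Z^r\times\Z$ we put $\sigma(y)=\sum d_iv_i\in N$, and we write $\sigma(S)$ for $\sigma([S])$.

\begin{defn}
Let $u\in N$. A single ray is always \emph{feasible at $u$}. A step $S=\{w_1,\dots,w_p\}$ of genus $1$ is \emph{feasible at $u$} if there are distinct points $P,Q,a_1,\dots,a_p$ on an elliptic curve $E$ such that
\begin{equation}\label{local}
\sum_j w_j\otimes a_j+u\otimes P-(u+\sigma(S))\otimes Q=0\quad\text{in }N\otimes\Pic(E).
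\end{equation}
\end{defn}

\begin{lem}\label{feasible}
Let $B=\{w_1,\dots,w_n\}$ be a basis with dual basis $m_1,\dots,m_n\in M_\Q$, and let $u\in N$. Suppose that the numbers $\lambda_j=\langle m_j,u\rangle$ are distinct, and that $\lambda_j\notin\{0,-1\}$ for $j\geq2$. Then:
\begin{enumerate}
\item[(a)] $B+w_1$ is feasible at $u$.
\item[(b)] $B$ is feasible at $u$ if $\lambda_1\notin\{0,-1\}$ or if $m_1\notin M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=\C/\Lambda$, let $z,z'\in\C$ be general, and take $Q=0$ and $P=z$. Equation \eqref{local} becomes $\sum w_j\otimes a_j+u\otimes z\in N\otimes\Lambda$, where $u=\sum\lambda_jw_j$.

For (a), put the two copies of $w_1$ at $z'$ and $-\lambda_1z-z'$, and put $w_j$ at $-\lambda_jz$ for $j\geq2$. The $n+3$ points are given by distinct linear forms in $(z,z')$, so they are distinct.

For (b), take $a_j=-\lambda_jz+\langle m_j,y\rangle\varpi$, where $y\in N$ and $\varpi\in\Lambda$ is primitive. This solves the equation. Points with different coefficients of $z$ are distinct, so the only possible coincidence is between $a_1$ and one of $P,Q$, when $\lambda_1\in\{0,-1\}$. If $m_1\notin M$, we avoid it by choosing $y$ with $\langle m_1,y\rangle\notin\Z$.
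\end{proof}

By a \emph{wall} we mean one of the following finitely many hyperplanes in $N_\R$: the kernels of $m_j$ and of $m_i-m_j$, where $i\neq j$ and $m_1,\dots,m_n$ is dual to a basis, and the kernels of $m-m'$ for distinct $m,m'\in\Pi$. Lemma~\ref{feasible} has the following immediate consequence.

\begin{cor}\label{offwalls}
If neither $u$ nor $u+\sigma(S)$ lies on a wall, then $S$ is feasible at $u$.
\end{cor}

A \emph{walk} consists of points $u_0,\dots,u_s\in N$ and steps $S_1,\dots,S_s$ such that $u_k=u_{k-1}+\sigma(S_k)$ and $S_k$ is feasible at $u_{k-1}$. Its type is $\sum[S_k]$, and it is \emph{closed} if $u_s=u_0$. The next result is in the spirit of Speyer's lifting theorem for tropical curves whose cycle spans the ambient space \cite{Speyer}. We prove it directly.

\begin{prop}\label{smoothing}
Let $g\geq2$. Suppose that there is a closed walk of type $(d,g-1)$ such that:
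\begin{enumerate}
\item[(a)] its points positively span $N_\R$;
\item[(b)] the rays that occur as steps of genus $0$ span $N_\R$;
\item[(c)] one of its points lies on no wall.
\end{enumerate}
Then a general curve of genus $g$ has a nondegenerate unobstructed map to $X$ with $\deg f^*D_i=d_i$ for all $i$.
\end{prop}

\begin{proof}
By (a), some combination of $u_1,\dots,u_s$ with positive integer coefficients vanishes. We repeat the points accordingly, by inserting empty steps of genus $0$. So we may assume that $s\geq3$ and $u_1+\dots+u_s=0$. Taking indices modulo $s$, we can then choose $h_k\in N$ with $h_{k+1}=h_k-u_k$.

Let $C_0$ be a cycle of smooth curves $Z_1,\dots,Z_s$ with nodes $q_k=Z_k\cap Z_{k+1}$, chosen as follows. If $S_k$ has genus $1$, then $Z_k$ is a pointed elliptic curve satisfying \eqref{local} at $u_{k-1}$, with $P=q_{k-1}$ and $Q=q_k$. Otherwise $Z_k$ is rational, and it carries one marked point if $S_k$ is a ray and none if $S_k$ is empty. The curve $C_0$ has arithmetic genus $g$. Number all its marked points $a_j$, and let $w_j$ be the ray attached to $a_j$.

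Let $\calC$ be a projective smoothing of $C_0$ over $R=\C[[t]]$ with regular total space. The line bundles of multidegree zero are parametrized by a smooth separated group scheme $J=\Pic^0_{\calC/R}$ \cite[Theorem 9.4/1]{BLR}. Let $U_j\subset\calC$ be the complement of the components of $C_0$ not containing $a_j$, and let $U$ be the product of the $U_j$ over $R$. For a point $(b_j)$ of $U$, consider the $N$-valued divisor
\begin{equation}\label{global}
\sum_jw_j\otimes b_j+\sum_kh_k\otimes Z_k.
\end{equation}
Its class restricts on $Z_k$ to that of
\begin{equation}\label{restricted}
\sum_{b_j\in Z_k}w_j\otimes b_j+u_{k-1}\otimes q_{k-1}-u_k\otimes q_k,
\end{equation}
which has degree zero. So \eqref{global} defines a morphism $\Psi:U\to N\otimes J$ of smooth $R$-schemes.

We first arrange that $\Psi$ vanishes at the point $a=(a_j)$. At this point \eqref{restricted} is trivial on every component. Hence $\Psi(a)$ lies in $N\otimes\C^*$, where $\C^*$ is the kernel of $\Pic^0(C_0)\to\prod\Pic^0(Z_k)$. Identify the complement of the nodes in each rational component with $\C^*$, compatibly with the orientation of the cycle. Multiplying a marked point $a_j$ on such a component by $\lambda$ translates $\Psi(a)$ by $w_j\otimes\lambda$. By (b), these elements generate $N\otimes\C^*$. So we may move these points to obtain $\Psi(a)=0$.

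Next we show that $\Psi$ is smooth at $a$. On the special fiber, the transpose of its differential is
\begin{equation}\label{codiff}
M\otimes H^0(\omega_{C_0})\to\bigoplus_j\omega_{C_0}|_{a_j},\qquad\varphi\mapsto\bigl(\langle\varphi,w_j\rangle(a_j)\bigr)_j.
\end{equation}
Let $\varphi$ be in the kernel. By the residue theorem, its residues at the nodes are all equal to $\pm\mu$ for a single $\mu\in M_\C$. On a rational component we have $\varphi=\pm\mu\,dz/z$, so (b) gives $\mu=0$. Thus $\varphi$ vanishes on the rational components and is holomorphic on the elliptic ones. A nonzero holomorphic form on an elliptic curve has no zeros, and each step of genus $1$ contains a basis. Therefore $\varphi=0$.

By Hensel's lemma, the $a_j$ extend to disjoint sections $b_j$ of $\calC$ for which \eqref{global} is principal. So there are rational functions $y_m$ on $\calC$, multiplicative in $m\in M$, with
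\[ \operatorname{div}y_m=\sum_j\langle m,w_j\rangle b_j+\sum_k\langle m,h_k\rangle Z_k. \]
On the geometric generic fiber $C$ they define a map $f:C\to X$ with $f^*x^m=y_m$, and $f^*D_i$ is the sum of the $d_i$ points $b_j$ with $w_j=v_i$. Since $\Psi$ is smooth along the section $(b_j)$, the analogue of \eqref{codiff} for $C$ is injective. By Lemma~\ref{euler}, the map $f$ is unobstructed.

Choose $k$ such that $u_k$ lies on no wall. By \eqref{restricted}, the restriction of $t^{-\langle m,h_k\rangle}y_m$ to $Z_k$ has order $-\langle m,u_k\rangle$ at $q_k$. These orders are distinct for $m\in\Pi$. So the restrictions are linearly independent over $\C$, and hence the $y_m$ with $m\in\Pi$ are linearly independent over $\C((t))$. Thus $f$ is nondegenerate.

The algebraic closure of $\C((t))$ is isomorphic to $\C$, and $X$ is defined over $\Q$. So we obtain a nondegenerate unobstructed map from one complex curve of genus $g$. It deforms with the curve, and both properties are open.
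\end{proof}

\section{Tight flats}\label{sectight}

In this section we determine which steps are available in unlimited supply. For $y=(d,g)\in\Z^r\times\Z$ and a flat $W$, put
\[ s_W(y)=\sum_{v_i\notin W}d_i-g\codim W. \]
Thus $\rho_W=s_W-c_W$. Note that $s_W([S])\geq0$ for every step $S$. We say that $y$ \emph{decomposes} if it is a sum of types of single rays and bases.

\begin{lem}\label{rado}
Let $y\in\Z^r\times\Z$ have nonnegative entries, and let $A_1,\dots,A_p$ be nonempty sets of rays, where $p\geq0$. Suppose that
\[ s_W(y)+\#\{j:A_j\not\subset W\}\geq0\quad\text{for every flat }W. \]
Then there are $b_j\in A_j$ such that $y+\sum[b_j]$ decomposes.
\end{lem}

\begin{proof}
The case $p=0$ is the base packing theorem of Edmonds \cite{Edmonds}. In general we use Rado's theorem in its defect form \cite[Section 11.2]{Oxley}. It states that for a finite family $(E_j)_{j\in I}$ of nonempty finite subsets of a vector space, the largest dimension spanned by one element from each $E_j$ is
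\[ \min_{I'\subset I}\Bigl(\dim\operatorname{span}\bigcup_{j\in I'}E_j+\#(I\setminus I')\Bigr). \]

Write $y=(d,g)$; we may assume that $g\geq1$. Enlarge the family $(A_j)$ by $d_i$ copies of $\{v_i\}$ for each $i$. Let $\epsilon_1,\dots,\epsilon_g$ be the standard basis of $\R^g$, and put
\[ E_j=\{\epsilon_a\otimes v:1\leq a\leq g,\ v\in A_j\}\subset\R^g\otimes N_\R. \]
If the $A_j$ with $j\in I'$ span the flat $W$, then the expression in the minimum is at least $g\dim W+g\codim W=gn$, by hypothesis. So some choice of elements spans $\R^g\otimes N_\R$. For each $a$, the rays chosen together with $\epsilon_a$ then contain a basis.
\end{proof}

We will prove the main theorem by contradiction. Until the end of the proof of Proposition~\ref{walk}, we therefore fix a sequence $\xi_k=(d^{(k)},g_k)\in\Z^r\times\Z$ with the following properties:
\begin{itemize}
\item $\sigma(\xi_k)=0$, $g_k\geq2$, and $\min_id_i^{(k)}\to\infty$;
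\item $s_W(\xi_k)\geq c_W$ for every flat $W$;
\item each of the sequences $g_k$ and $s_W(\xi_k)$ is constant or tends to infinity;
\item no resonant chain consists of tight flats.
\end{itemize}
Here a flat $W$ is \emph{tight} if $s_W(\xi_k)$ is constant, and we then denote this constant by $\bar s_W$. The flat $N_\R$ is tight. If a proper flat is tight, then $g_k\to\infty$. Fix a maximal chain $W_0\subsetneq\dots\subsetneq W_e=N_\R$ of tight flats.

\begin{lem}\label{layers}
Every tight flat contains $W_0$, and contains either all or none of the rays of each layer.
\end{lem}

\begin{proof}
For flats $W$ and $W'$, let $W\wedge W'$ be the span of the rays in $W\cap W'$. Since $\codim(W\wedge W')+\codim(W+W')\geq\codim W+\codim W'$, we have
\[ s_{W\wedge W'}(\xi_k)+s_{W+W'}(\xi_k)+\sum_{v_i\in(W+W')\setminus(W\cup W')}d_i^{(k)}\leq s_W(\xi_k)+s_{W'}(\xi_k). \]
All terms on the left are nonnegative. So if $W$ and $W'$ are tight, then $W\wedge W'$ and $W+W'$ are tight, and every ray of $W+W'$ lies in $W$ or in $W'$.

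Let $W$ be tight. By maximality of the chain, $W\wedge W_0=W_0$. If $W$ contains a ray of the $j$th layer, then the tight flat $W_{j-1}+(W\wedge W_j)$ equals $W_j$, again by maximality. Hence every ray of $W_j$ lies in $W_{j-1}$ or in $W$.
\end{proof}

We call $y\in\Z^r\times\Z$ \emph{neutral} if $s_W(y)=0$ for all tight $W$ and, in case $g_k$ is constant, its genus entry is zero. A \emph{neutral step} is a single ray or a basis whose type is neutral. Lemma~\ref{layers} shows that $[v]$ is neutral for every ray $v\in W_0$, and that $[v]-[v']$ is neutral when $v$ and $v'$ are in the same layer. If $B$ is a neutral basis and $W$ is tight, then $B\cap W$ spans $W$.

\begin{lem}\label{span}
The vectors $\sigma(S)$, for $S$ a neutral step, positively span $N_\R$.
\end{lem}

\begin{proof}
Let $y$ be neutral. For large $k$, the neutral vector $\xi_k-\xi_1+y$ has nonnegative entries, and every $s_W$ is nonnegative on it. So it decomposes, by Lemma~\ref{rado}. The genus and the $s_W$ are nonnegative on each summand, so each summand is neutral. Since $\sigma(\xi_k-\xi_1)=0$, this writes $\sigma(y)$ as a sum of vectors $\sigma(S)$ with $S$ neutral. The same applies to $-y$. Thus the cone generated by these vectors is a rational linear subspace, and it contains $\sigma(y)$ for every neutral $y$.

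Suppose that a nonzero $m\in M$ vanishes on this subspace. Then $m$ vanishes on $W_0$ and takes a constant value $\alpha_j$ on the $j$th layer. In particular $e\geq1$, so $g_k\to\infty$, and the decomposition of $\xi_k-\xi_1$ provides a neutral basis $B$. This basis has $\dim(W_j/W_{j-1})$ elements in the $j$th layer. The equation $\langle m,\sigma(B)\rangle=0$ now says that our chain is resonant, contrary to assumption.
\end{proof}

\section{The cost of crossing a wall}\label{seccritical}

Some walls cannot be crossed by neutral steps. Here we describe these walls, and we show that the inequalities $\rho_W\geq0$ leave room for one special step at each of them.

\begin{defn}
A primitive vector $m\in M$ is \emph{critical} if every neutral step $S$ with $\langle m,\sigma(S)\rangle<0$ is a basis on which $m$ takes the values $-1,0,\dots,0$.
\end{defn}

Let $m$ be critical. By Lemma~\ref{span}, there is at least one basis as in the definition. We fix one and call it $B_m$, and we let $v_m\in B_m$ be the element with $\langle m,v_m\rangle=-1$. Since $-m$ belongs to the dual basis of $B_m$, there are finitely many critical vectors, and their kernels are walls. If $g_k$ is constant, there are none.

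\begin{lem}\label{critical}
Let $m$ be critical, and let $v$ be a ray with $\langle m,v\rangle<0$. Then $\langle m,v\rangle=-1$, and $v$ lies in the same layer as $v_m$.
\end{lem}

\begin{proof}
The single ray $v$ is not neutral, so it lies in some layer, say the $j$th. Its expansion in the basis $B_m$ involves only elements of $W_j$, and it involves some element $b$ of the $j$th layer. Exchanging $b$ for $v$ gives a neutral basis $B'$. If $b\neq v_m$, then $m$ takes two negative values on $B'$ and no positive value, which is impossible. So $b=v_m$, and the definition applied to $B'$ gives $\langle m,v\rangle=-1$.
\end{proof}

\begin{prop}\label{special}
One can choose a step $S_m$ for each critical $m$ in such a way that $\langle m,\sigma(S_m)\rangle=-2$ and
\[ \sum_ms_W([S_m])\leq\bar s_W\quad\text{for every tight flat }W. \]
\end{prop}

\begin{proof}
Let $I_m$ be the set of rays on which $m$ is negative. By Lemma~\ref{critical}, when an element of $I_m$ is expanded in the basis $B_m$, the coefficient of $v_m$ is $1$. Let $A_m$ be the set of all other elements of $B_m$ that occur in one of these expansions.

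Let $W$ be tight. If $v_m\in W$, then $I_m\subset W$ by Lemmas~\ref{layers} and~\ref{critical}. Since $B_m\cap W$ spans $W$, this gives $A_m\subset W$. Suppose instead that $v_m\notin W$ and $A_m\subset W$. Then all elements of $I_m$ have the same nonzero image in $N_\R/W$. If $\ell$ is the line spanned by this image, then $x^m$ is a nonconstant section of $\calO_X(D_\ell)$. Distinct characters are linearly independent, so there are at most $c_W$ such $m$. Therefore
\begin{equation}\label{budget}
\#\{m:v_m\notin W\}-\#\{m:A_m\not\subset W\}\leq c_W\leq\bar s_W.
\end{equation}

We apply Lemma~\ref{rado} to $y=\xi_k-\sum_m[B_m+v_m]$ and to the nonempty sets $A_m$, with $k$ large. The entries of $y$ are nonnegative. The hypothesis holds for tight flats by \eqref{budget}, and for the other flats because $s_W(\xi_k)\to\infty$. We obtain elements $b_m\in A_m$, one for each nonempty $A_m$, such that $y+\sum[b_m]$ decomposes. In particular,
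\begin{equation}\label{chosen}
\#\{m:v_m\notin W\}-\#\{m:A_m\neq\emptyset,\ b_m\notin W\}\leq\bar s_W\quad\text{for tight }W.
\end{equation}

If $A_m$ is empty, let $S_m$ be the doubled basis $B_m+v_m$. Otherwise choose $v_m'\in I_m$ whose expansion involves $b_m$, and let $S_m$ be the basis obtained from $B_m$ by exchanging $b_m$ for $v_m'$. In both cases $\langle m,\sigma(S_m)\rangle=-2$. Since $v_m'$ and $v_m$ lie in the same layer, $\sum_ms_W([S_m])$ is the left side of \eqref{chosen}.
\end{proof}

\section{The existence theorem}\label{secwalk}

We can now assemble the walk. Besides the results above, we need the Steinitz lemma \cite{GS}: a finite family of vectors of norm at most $1$ in $\R^n$ with sum zero can be ordered so that all partial sums have norm at most $n$.

\begin{prop}\label{walk}
For large $k$, there is a closed walk of type $(d^{(k)},g_k-1)$ that satisfies conditions \textup{(a)--(c)} of Proposition~\ref{smoothing}.
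\end{prop}

\begin{proof}
A \emph{chamber} is a connected component of the complement of the walls. Let $\Delta$ be the sum of the norms $\|\sigma(S)\|$ over all steps $S$.

\emph{A path to follow.} Choose general points $p,p'\in N_\R$. Choose points $p_0,\dots,p_n$ in the chamber of $p$ whose convex hull has $p$ in its interior. Then $p_0,\dots,p_n,-p$ positively span $N_\R$. Let $\Gamma$ be the closed polygonal path with successive vertices
\[ p,\ p_0,\ \dots,\ p_n,\ p,\ p',\ -p,\ p',\ p. \]
Every wall separates $p$ from $-p$, so it meets exactly one of the segments $[p,p']$ and $[p',-p]$. Thus $\Gamma$ crosses each wall exactly once in each direction. By generality, it crosses one wall at a time. We will follow the dilate $\tau\Gamma$, where $\tau$ is large and does not depend on $k$.

\emph{Moving within a chamber.} Let $u\in N$ and $z\in N_\R$. By Lemma~\ref{span}, we can write $z-u=\sum t_S\sigma(S)$ with $t_S\geq0$, the sum being over the neutral steps. Start at $u$, let $\theta$ increase from $0$ to $1$, and take the step $S$ each time $\theta t_S$ reaches a positive integer. All points visited are within $\Delta$ of the segment $[u,z]$, and the last one is within $\Delta$ of $z$. Suppose that $u$ and $z$ lie in the same chamber, at distance greater than $\Delta$ from every wall. Then all points visited lie in that chamber, so the steps are feasible by Corollary~\ref{offwalls}.

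\emph{Crossing a wall.} Suppose that $\Gamma$ crosses the wall $H$ at the point $q$. Write $H=\ker m$, where $m\in M$ is primitive and is positive just before the crossing. Let $z$ be the point of $\tau\Gamma$ shortly before $\tau q$ at distance $3\Delta$ from $H$, and let $u\in N$ be within $\Delta$ of $z$. We will go from $u$ to a point on the other side of $H$ at distance greater than $\Delta$ from it. The number of steps will be bounded independently of $\tau$. So for large $\tau$, all points involved are at distance greater than $2\Delta$ from the other walls.

If $m$ is critical, repeat $B_m$ until $m$ takes the value $1$. Then take the step $S_m$, which leads to the value $-1$, and continue with $B_m$. No point lies on a wall, so all steps are feasible.

If $m$ is not critical, choose a neutral step $S$ with $\langle m,\sigma(S)\rangle<0$ that is not a basis with values $-1,0,\dots,0$, and repeat it. We may land on $H$, so we must check feasibility when $S$ is a basis. Let $m_1,\dots,m_n$ be its dual basis. The forms $m_i-m_j$ vanish on $\sigma(S)$, so none of them has kernel $H$. If no $m_j$ has kernel $H$ either, then Lemma~\ref{feasible}(b) applies. Otherwise we may number the basis so that $m=-am_1$, where $a=-\langle m,\sigma(S)\rangle$ is a positive integer. By our choice of $S$ we have $a\geq2$. As $m$ is primitive, $m_1\notin M$, and Lemma~\ref{feasible}(b) applies again.

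\emph{Going around.} Start at a lattice point $u_0$ within $\Delta$ of $\tau p$. Aim in turn at the vertices of $\tau\Gamma$ and at the points $z$ before the crossings, in the order in which they occur, and cross each wall as just described. For large $\tau$ this gives a walk that passes within $\Delta$ of every vertex of $\tau\Gamma$ and ends at a point $u'$ within $\Delta$ of $\tau p$. Positive spanning is preserved by small perturbations, so (a) holds for large $\tau$. We fix such a $\tau$, also large enough that $u_0$ is at distance greater than $4n\Delta$ from every wall. This gives (c).

\emph{Closing up.} Let $y$ be the type of the walk so far. It does not depend on $k$. Each $S_m$ has been used exactly once, and all other steps are neutral. By Proposition~\ref{special}, we have $s_W(\xi_k-y)\geq0$ for tight $W$, and for large $k$ this holds for all $W$. If $g_k$ is constant, then $y$ has genus $0$. So for large $k$ the entries of $\xi_k-y$ are positive, and by Lemma~\ref{rado} it decomposes, with at least one basis. Replace one of these bases by its $n$ single rays. This lowers the genus by one and ensures (b).

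It remains to order the resulting steps. Their vectors $\sigma(S)$, together with $u'-u_0=\sigma(y)$, have norm at most $2\Delta$ and sum $\sigma(\xi_k)=0$. Order them by the Steinitz lemma, and then rotate the order so that $u'-u_0$ comes first. All partial sums now have norm at most $4n\Delta$. So these steps lead from $u'$ to $u_0$ without leaving the chamber of $u_0$, and they are feasible.
\end{proof}

\begin{thm}\label{main}
There is a constant $\kappa=\kappa(X)$ with the following property. Let $g\geq2$, and let $\beta$ satisfy $d_i\geq\kappa$ for all $i$. Suppose that $\rho_W\geq0$ for every flat $W$, and that each resonant chain has a member with $\rho_W\geq\kappa$. Then a general curve of genus $g$ has a nondegenerate unobstructed map to $X$ of class $\beta$.
\end{thm}

\begin{proof}
Otherwise there is a counterexample $\xi_k=(d^{(k)},g_k)$ for each value $\kappa=k$. Pass to a subsequence along which $g_k$ and each $s_W(\xi_k)$ are constant or tend to infinity. For a tight flat, $\rho_W$ is constant, and hence is eventually smaller than $k$. So no resonant chain consists of tight flats, and the sequence is as in Section~\ref{sectight}. Propositions~\ref{walk} and~\ref{smoothing} show that $\xi_k$ is not a counterexample for large $k$.
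\end{proof}

Together with Proposition~\ref{necessary}, this proves the first theorem of the introduction. To restate it as a bound on the genus, put
\[ \gamma(\beta)=\min_{W\neq N_\R}\left\lfloor\frac{\sum_{v_i\notin W}d_i-c_W}{\codim W}\right\rfloor. \]

\begin{cor}\label{corexact}
Let $g\geq2$ and $d_i\geq\kappa$ for all $i$. A general curve of genus $g$ has a nondegenerate unobstructed map of class $\beta$ if $g\leq\gamma(\beta)-\kappa$, and has none if $g>\gamma(\beta)$. It has one if and only if $g\leq\gamma(\beta)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is a surface;
\item[(ii)] the set of rays is centrally symmetric;
\item[(iii)] at most one proper flat has $\rho_W<\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
All $\rho_W$ are nonnegative exactly when $g\leq\gamma(\beta)$. If $g\leq\gamma(\beta)-\kappa$, then $\rho_W\geq\kappa$ for every proper flat. Now combine Proposition~\ref{necessary}, Lemma~\ref{nores} and Theorem~\ref{main}.
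\end{proof}

The hypothesis of the next statement is the combinatorial form of slope stability for $T_X$; compare Hering--Nill--S\"u\ss\ \cite{HNS}.

\begin{cor}
Let $\beta$ be a class with all $d_i>0$, such that
\[ \frac1{\codim W}\sum_{v_i\notin W}d_i>\frac1n\sum_id_i\quad\text{for all flats }W\neq0,N_\R. \]
For all large integers $a$, a general curve of genus $g\geq2$ has a nondegenerate unobstructed map of class $a\beta$ if and only if $-aK_X\cdot\beta\geq n(g-1)+\dim\Aut(X)$.
\end{cor}

\begin{proof}
By Example~\ref{roots}, the inequality says that $\rho_0(a\beta,g)\geq0$, so it is necessary. It implies $g\leq\frac an\sum d_i$. Hence, for large $a$, it implies $\rho_W(a\beta,g)\geq\kappa$ for all $W\neq0,N_\R$, and Corollary~\ref{corexact}(iii) applies.
\end{proof}

\begin{rmk}\label{conifold}
The resonant case does occur. A small resolution of the cone over a smooth quadric surface has rays
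\[ (1,0,0),\ (-1,0,1),\ (0,1,0),\ (0,-1,1),\ v_5=(0,0,-1). \]
The chain $0\subsetneq\R v_5\subsetneq N_\R$ is resonant, with $m=(1,1,2)$. The numbers $\rho_0=3(d_5-g)-8$ and $\rho_{\R v_5}=2(d_5-g)-4$ are small at the same time, and then Lemma~\ref{span} fails. We do not know whether the inequalities $\rho_W\geq0$ are always sufficient in such a situation.
\end{rmk}

\section{Moduli of curves on toric surfaces}\label{secsurfaces}

From now on $X$ is a surface. We recall some standard facts about the Severi variety $V_{g,L}$ of integral curves of geometric genus $g\geq2$ in $|L|$, valid when $-K_X\cdot L\geq4$; see \cite[Corollary 3.42]{HM}, \cite[Section 2]{CLsurf} and \cite{Tannenbaum}. Every component has dimension $g-1-K_X\cdot L$, and its general member is nodal. The variety is smooth at each nodal curve, and any set of nodes of such a curve can be smoothed while the others are kept.

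Let $f:C\to X$ be the normalization of a nodal member, with normal bundle $N_f=\omega_C\otimes f^*\omega_X^{-1}$. The differential of $V_{g,L}\to\calM_g$ is the coboundary map $H^0(N_f)\to H^1(T_C)$. Since $H^1(N_f)=0$, its rank is
\begin{equation}\label{rank}
3g-3-h^1(C,f^*T_X).
\end{equation}

\begin{lem}\label{nodal}
If all $L\cdot D_i$ are sufficiently large and $2\leq g\leq\gamma(L)$, then $V_{g,L}$ contains a nodal curve whose normalization is unobstructed.
\end{lem}

\begin{proof}
Let $C$ be a very general curve of genus $g$, and let $f:C\to X$ be a general deformation of a map given by Corollary~\ref{corexact}. We show that $f$ is birational onto its image, using the dimension count of \cite[Section 2]{CLsurf}. If not, then $f$ factors through a cover $C\to\PP^1$ of some degree $\delta\geq2$, because $C$ has no map of degree at least $2$ onto a curve of positive genus. By the Brill--Noether theorem, $g\leq2\delta-2$, and such covers depend on $2\delta-g+1$ parameters. The image of $f$ has anticanonical degree $\nu=-K_X\cdot L/\delta$ and depends on at most $\nu-1$ parameters. Hence
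\[ (2\delta-g+1)+(\nu-1)\geq\chi(f^*T_X)=\delta\nu+2-2g. \]
This gives $(\delta-1)(\nu-2)\leq g\leq2(\delta-1)$, so $\nu\leq4$. On the other hand, $\nu\geq r$ because the image meets every $D_i$. Also $\nu+1\geq h^0(-K_X)\geq K_X^2+1=13-r$, because $f$ is nondegenerate. Thus $\nu\geq6$, a contradiction.

The deformations of the pair $(C,f)$ form a smooth family of dimension $g-1-K_X\cdot L$. Their images are therefore dense in a component of $V_{g,L}$, and a general one is nodal.
\end{proof}

For a ray $v$, let $F_v$ be the sum of the $D_i$ with $v_i\neq\pm v$.

\begin{thm}
If all $L\cdot D_i$ are sufficiently large and $2\leq g\leq p_a(L)$, then $\dim\calM_{g,L}=3g-3+\min_W\rho_W(L,g)$. Explicitly, this is the smallest of the numbers
\[ 3g-3,\qquad g-1-K_X\cdot L-\dim\Aut(X),\qquad 2g-3+L\cdot F_v-\dim|F_v|, \]
where $v$ ranges over the rays.
\end{thm}

\begin{proof}
Write $\gamma=\gamma(L)$. We may assume that $\gamma\geq2$ and that $K_X+L$ is ample. Then $-K_X-L$ is not effective, so the normalization of any integral curve in $|L|$ is nondegenerate. The upper bound now follows from \eqref{rank} and Proposition~\ref{necessary}. For $g\leq\gamma$, the lower bound follows from Lemma~\ref{nodal}.

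Let $\gamma<g\leq p_a(L)$. Take a nodal curve $Y\in V_{\gamma,L}$ whose normalization $f:C\to X$ is unobstructed. It has $p_a(L)-\gamma$ nodes. For a set $I$ of nodes, let $Y_I$ be the curve obtained from $C$ by regluing the nodes in $I$. The sections of the pullback of $T_X$ to $Y_I$ form the subspace $H_I\subset H^0(C,f^*T_X)$ of sections that agree at the two preimages of each node in $I$.

If $I$ contains all nodes, then $H_I=H^0(Y,T_X|_Y)$. This space has dimension at most $h^0(T_X)$. Indeed, $H^1(T_X\otimes L^{-1})$ is dual to $H^1(\Omega^1_X\otimes\omega_X\otimes L)$, which is zero by Bott--Steenbrink--Danilov vanishing \cite[Theorem 9.3.1]{CLS}. So as long as $\dim H_I>h^0(T_X)$, we can lower $\dim H_I$ by adding a suitable node to $I$. We thus find a set $I$ of $g-\gamma$ nodes with
\[ \dim H_I\leq\max\bigl(h^0(T_X),\ h^0(C,f^*T_X)-(g-\gamma)\bigr). \]

Smooth the nodes in $I$ and keep the others. This deforms $Y_I\to X$ to the normalization $f':C'\to X$ of a nodal curve in $V_{g,L}$. By semicontinuity, $h^0(f'^*T_X)\leq\dim H_I$. Since $\chi(f'^*T_X)=h^0(C,f^*T_X)-2(g-\gamma)$, we obtain
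\[ h^1(C',f'^*T_X)\leq\max\bigl(-\rho_0(L,g),\ g-\gamma\bigr). \]
By the definition of $\gamma$, some proper flat $W$ has $\rho_W(L,\gamma+1)\leq-1$, and hence $\rho_W(L,g)\leq-(g-\gamma)$. Therefore $h^1(C',f'^*T_X)\leq-\min_W\rho_W(L,g)$, and \eqref{rank} gives the lower bound.

The three explicit expressions correspond to $W=N_\R$, $W=0$ and $W=\R v$.
\end{proof}

\end{document}
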